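\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\com}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hodge}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\co}{\mathcal{C}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Logarithmic series for Picard bundles in the tautological ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}
\subsection{Overview}
Let $M_g$ be the moduli space of nonsingular complex curves of genus
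$g\geq 2$, and let $\hodge$ be the Hodge bundle. In [FP], Faber and
Pandharipande evaluated the classes $\kappa_{g-2-i}\lambda_i$ for all
genera at once by means of a finite sum of logarithmic series. Their
formula concerns one marked point, a positive multiplicity at that
point, and one factor $c(\hodge^*)$.

We determine here how far these three restrictions can be lifted. The
first two can be removed entirely: there is a product formula for every
divisor supported on any number of marked points. The third can be
relaxed in exactly one way. We find a closed formula, again for any
number of points, for three Hodge factors whose weights sum to zero. We
then prove that for all other non-trivial collections of complex weights
even the 1-point series fails to be meromorphic.

\subsection{Evaluations}
Let $\pi: C_g^n\to M_g$ be the $n$-fold fiber product of the universal
curve, with cotangent line classes $\psi_i$ and diagonals $\Delta_{ij}$.
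The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mbar_g$.
A class $\Omega$ on $C_g^n$ therefore has a well-defined evaluation
$$\epsilon(\Omega)=\int_{\Mbar_g}\pi_*\Omega\cdot\lambda_g\lambda_{g-1}.$$
Only the component of $\Omega$ of degree $g-2+n$ contributes. If $\Omega$
is tautological, this component is determined by $\epsilon(\Omega)$
according to Looijenga's Theorem [L].

We will use the following formula, conjectured by Faber [F]. For
$m_i\geq 0$ with $\sum m_i=g-2$,
\begin{equation}\label{faber}
\int_{\Mbar_{g,n}}\psi_1^{m_1+1}\cdots\psi_n^{m_n+1}\lambda_g\lambda_{g-1}
=\frac{(2g+n-3)!\ |B_{2g}|}{2^{2g-1}(2g)!\,\prod_i(2m_i+1)!!}\,.
\end{equation}
The case $n=1$ is Theorem 1 of [FP]. The general case follows from
[GeP] and [Gi]; for other proofs see [LX1], [BS].

\subsection{Logarithmic series}
For $a\neq0$, let
$$\Lambda(a)=1-\frac{\lambda_1}{a}+\frac{\lambda_2}{a^2}-\ldots
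+(-1)^g\frac{\lambda_g}{a^g}\,.$$
We call $a$ the {\em weight}. Mumford's relation [Mu] reads
$\Lambda(a)\Lambda(-a)=1$. The main result of [FP], Theorem 2 there,
concerns the integrals
$$I(g,k)=\int_{\Mbar_{g,1}}
\frac{\Lambda(1)}{\prod_{j=1}^k(1-j\psi_1)}\,\lambda_g\lambda_{g-1}$$
for positive integers $k$. It states:
\begin{equation}\label{fp}
\frac{d^{k-1}}{dt^{k-1}}\sum_{g\geq1}I(g,k)\,t^{2g+k-1}
=\sum_{j=1}^k(-1)^{k-j}\frac{j^{k-1}}{k}\binom kj
\log\Big(\frac{jt/2}{\sin(jt/2)}\Big).
\end{equation}
An equivalent form, Theorem 3 of [FP], evaluates
$\Lambda(1)/(1-k\psi_1)$.

Since (\ref{faber}) was proven, any single evaluation in any single
genus has been computable. Recursions and several closed formulas for
$\kappa$ monomials are given in [LX2]. Localization relations with
several marked points are studied in [GJV]. The Mari\~no-Vafa formula
[LLZ], [OP1] computes integrals of three Hodge factors subject to the
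Calabi-Yau condition, and [MOOP], [OP2] reduce integrals of three
arbitrary Hodge factors to weighted box counting. In this count,
$\lambda_g\lambda_{g-1}$ already takes up two factors. The integrals of
Theorem \ref{two} below have five. Integrals with five Hodge factors are
studied in connection with Calabi-Yau fivefolds in [S], [GPS].

\subsection{Results}
Let $\varpi$ be the universal curve over $C_g^n$, with sections
$p_1,\ldots,p_n$. For a divisor
$$D=k_1p_1+\ldots+k_np_n,\qquad k_i\in\Z,\qquad d=\sum k_i,$$
let $\F_D=-R\varpi_*\oh(D)$ be the virtual Picard bundle, of rank
$g-1-d$. For $k>0$, we have $I(g,k)=\epsilon(c(\F_{kp_1}))$.

To a class $\Omega$ defined in every genus, we associate the series
$$\G(\Omega)=\sum_{g\geq2}\frac{4g}{|B_{2g}|}\,\epsilon(\Omega)\,t^{2g-2}.$$
We write $\doteq$ for equality of power series in $t$ up to the constant
term. Let
$$S(t)=\frac{\sinh(t/2)}{t/2},\qquad [s]=2\sinh(st/2).$$

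\begin{tm}\label{one}
For all $n\geq2$ and all integers $k_1,\ldots,k_n$,
$$\G(c(\F_D))\doteq(-1)^{n-1}(d+1)(d+2)\cdots(d+n-2)\
S(t)^d\prod_{i=1}^nk_iS(k_it).$$
For $n=1$ and all integers $k$, $\ \G(c(\F_{kp_1}))\doteq S(t)^kS(kt)$.
\end{tm}

For $d\geq0$, Theorem \ref{one} is again a finite sum of logarithmic
series. Let $I(g,D)=\epsilon(c(\F_D))$ for $g\geq2$, and let
$24\,I(1,D)$ be the constant term of the right side in Theorem \ref{one}.
Define integers $c_j$ by
$$\sum_{j\in\Z}c_jq^j=(q^{1/2}-q^{-1/2})^d
\prod_{i=1}^n(q^{k_i/2}-q^{-k_i/2}).$$

\begin{cor}\label{logs}
Let $d\geq0$ and $m=d+n-2\geq0$. Then,
$$\frac{d^m}{dt^m}\sum_{g\geq1}I(g,D)\,t^{2g+m}
=(-1)^{n-1}\frac{m!}{d!}\sum_{j\geq1}c_j\,j^m
\log\Big(\frac{jt/2}{\sin(jt/2)}\Big).$$
\end{cor}

The case $n=1$ is (\ref{fp}), which is not used in our proof. The case
$n=2$, $d=0$ is the known evaluation of the double ramification cycle,
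see [CMW]. We are not aware of an earlier closed formula for general
$D$. Similar products occur in the $\psi$ integrals over double
ramification cycles of [BSSZ].

A second consequence determines the evaluations of all the monomials
$\lambda_i\kappa_{m_1}\cdots\kappa_{m_n}$.

\begin{cor}\label{desc}
For $g\geq 2$ and integers $k_1,\ldots,k_n\geq0$ with sum $d$,
\begin{multline*}
\int_{\Mbar_{g,n}}\Lambda(1)\prod_{i=1}^n
\frac{\psi_i}{\prod_{j=1}^{k_i}(1-j\psi_i)}\ \lambda_g\lambda_{g-1}\\
=\frac{(2g+n-3)!\,|B_{2g}|}{2\,(2g)!}\
\co\Big(t^{2g-3},\ (t\log S(t))''\,S(t)^d\prod_{i=1}^nS(k_it)\Big).
\end{multline*}
\end{cor}

\noindent Here, $\co(t^m,f)$ denotes the coefficient of $t^m$ in $f$.

We turn to several Hodge factors. For a virtual bundle $V$, let
$$\eu_a(V)=\sum_j a^{\operatorname{rk}V-j}c_j(V)$$
be the equivariant Euler class. Let $D'=\sum l_ip_i$ be a second
divisor, of degree $d'$. For nonzero $a,b$ with $a+b=1$, consider
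$$\Omega_{D,D'}=\frac{\eu_a(\F_D)\ \eu_b(\F_{D'})}{\eu_1(\F_{D+D'})}\,.$$
The Hodge part of this class is
$(ab)^{g-1}\Lambda(a)\Lambda(b)\Lambda(-1)$. Up to scale, every triple
of weights with sum zero occurs.

\begin{tm}\label{two}
Let $b=1-a$. For all $n\geq2$ and all integers $k_i,l_i$,
$$\G(\Omega_{D,D'})\doteq-\,t^{1-n}\,\frac{\partial^{n-2}}{\partial a^{n-2}}
\left(\frac{[1]^{d+d'+1}}{[a]^{d+1}\,[b]^{d'+1}}
\prod_{i=1}^n[k_ib-l_ia]\right).$$
For $n=1$ and all integers $k,l$,
$$\G(\Omega_{kp_1,lp_1})\doteq\frac1t\int_{-t/2}^{t/2}
\frac{([b]+[a]e^s)^{k+l}}{([a]e^s)^k\,[b]^l}\,ds.$$
\end{tm}

Theorems \ref{one} and \ref{two} are proven in Section 2. The method is
explained in Section 1. The classes in question are attached to Laplace
integrals in one variable, and $\G$ is the critical value of the
potential after averaging over intervals of length $t$.

One would like formulas of this kind for any number of Hodge factors.
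An identity of the shape (\ref{fp}) forces $\G$ to be an entire
function. We ask only for a meromorphic function, and determine all the
1-point series which qualify. Opposite weights cancel by Mumford's
relation and may be omitted.

\begin{tm}\label{three}
Let $r\geq1$. Let $a_1,\ldots,a_r,k$ be nonzero complex numbers with
$a_i+a_j\neq0$ for all $i,j$. The series
$$\G\Big(\frac{\Lambda(a_1)\cdots\Lambda(a_r)}{1-k\psi_1}\Big)$$
extends to a meromorphic function on $\com$ if and only if both of the
following conditions hold:
\begin{enumerate}
\item[(i)] either $r=1$, or $r=3$ and $a_1+a_2+a_3=0$,
\item[(ii)] $ka_j$ is a positive integer for some $j$.
\end{enumerate}
\end{tm}

The meromorphic cases are thus exactly those computed by (\ref{fp}) and
by Theorem \ref{two}. In particular, (\ref{fp}) has no analogue for two
Hodge factors which do not cancel. For arbitrary weights there remains
the implicit formula of Proposition \ref{inv}.

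The necessity of (i) is proven in Section 3 by studying a reflection
group of analytic continuations. The proof of Theorem \ref{three} is
completed in Section 4.

\section{\bf{Inversion relations}}
\subsection{Results}
For a Laurent series $f=\sum f_jz^j$, let
$$\{f\}=\sum_{j\geq0}f_j\kappa_j,\qquad\kappa_0=2g-2.$$
For a power series $R(z)$ with $R_0\neq0$, let
$$K(R)=\exp(-\{\log R\}).$$
The constant term of $R$ contributes the factor $R_0^{2-2g}$, and $K$
takes products to products. The basic example is the Stirling series
$$\gamma(s)=\frac{\Gamma(s)\,s^{\frac12-s}e^s}{\sqrt{2\pi}}\ \sim\
\widetilde\gamma(s)=\exp\Big(\sum_{m\geq1}
\frac{B_{2m}}{2m(2m-1)}s^{1-2m}\Big).$$
Mumford's formula [Mu] for $\operatorname{ch}(\hodge)$, restricted to
$M_g$, states:
\begin{equation}\label{mum}
\Lambda(a)=K(\widetilde\gamma(a/z)).
\end{equation}

For a power series $f(z)$, define
$$\widehat f(x)=2\sum_{j\geq0}f_j\frac{v^{2j+1}}{(2j+1)!!},
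\qquad x=\frac{v^2}2.$$
We have $\frac{d}{dx}\widehat{zf}=\widehat f$. The equation
$t=\widehat R$ can be solved for $v$ as an odd power series in $t$. Let
$X(t)=v^2/2$ be the resulting even series. Then each $\widehat f(X)$ is
an odd series in $t$, and $\widehat R(X)=t$.

Let $\rho:\Mbar_{g,n}\to\Mbar_g$ be the forgetful map. The first
relation is simply a resummation of (\ref{faber}).

\begin{pr}\label{inv}
For $g\geq2$, $n\geq0$, and power series $f_1,\ldots,f_n$,
$$\epsilon\Big(K(R)\cdot\rho_*\prod_{i=1}^n\psi_if_i(\psi_i)\Big)
=\frac{(2g+n-3)!\,|B_{2g}|}{2\,(2g)!}\
\co\Big(t^{2g+n-3},X'\prod_{i=1}^n\widehat{Rf_i}(X)\Big).$$
\end{pr}

The case $n=0$ may be written as
\begin{equation}\label{zero}
X=\big(t\,\G(K(R))\big)'.
\end{equation}
For $n=1$, we have $X'\,\widehat{Rf_1}(X)=(\widehat{zRf_1}(X))'$. Writing
$f=f(0)+zf_1$, we obtain
\begin{equation}\label{onept}
\widehat{Rf}(X)=f(0)\,t+t\,\G(K(R)f(\psi_1)).
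\end{equation}

Next, let $W(y)$ be a real analytic function with a nondegenerate
minimum at $y_0$. Laplace's method on a small interval around $y_0$
defines a series $R$:
\begin{equation}\label{lap}
\frac1{\sqrt{2\pi z}}\int e^{-W(y)/z}\,dy\ \sim\ e^{-W(y_0)/z}R(z),
\qquad z\to0^+.
\end{equation}
For any function $f(y)$, let
$$\overline f(y)=\frac1t\int_{y-t/2}^{y+t/2}f(s)\,ds.$$
For small $t$, the average $\overline W$ has a unique critical point
near $y_0$. Let $\crit\overline W$ be the critical value, an analytic
function of $t$.

\begin{pr}\label{avg}
$\ \crit\overline W=W(y_0)+\G(K(R))$.
\end{pr}

\subsection{Proof of Proposition \ref{inv}}
The class $\rho_*\prod_i\psi_if_i(\psi_i)$ is the sum, over all
permutations of the markings, of the product over the cycles $T$ of
$\{\prod_{i\in T}f_i\}$, see [AC], [F]. Equivalently,
\begin{equation}\label{perm}
\rho_*\prod_{i=1}^n\psi_if_i(\psi_i)=
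\co\Big(\xi_1\cdots\xi_n,\ K\big(1-\sum\xi_if_i\big)\Big).
\end{equation}
If $R=1-f$ with $f(0)=0$, we deduce
$$K(R)=\sum_{n\geq0}\frac1{n!}\,\rho_*\prod_{i=1}^n\psi_if(\psi_i).$$
Apply (\ref{faber}) to each term and sum the binomial series:
\begin{align*}
\epsilon(K(R))&=\frac{(2g-3)!\,|B_{2g}|}{2^{2g-1}(2g)!}\
\co\Big(v^{2g-4},\big(\widehat R/2v\big)^{2-2g}\Big)\\
&=\frac{(2g-3)!\,|B_{2g}|}{2\,(2g)!}\
\Res_{v=0}\frac{v\,dv}{\widehat R^{\,2g-2}}\,.
\end{align*}
Both sides are homogeneous of degree $2-2g$ in $R$, so the equation holds
whenever $R_0\neq0$. Replace $R$ by $R\cdot(1-\sum\xi_if_i)$ and take the
coefficient of $\xi_1\cdots\xi_n$. By (\ref{perm}), the left side of the
Proposition equals
$$\frac{(2g+n-3)!\,|B_{2g}|}{2\,(2g)!}\
\Res_{v=0}\frac{\prod_i\widehat{Rf_i}}{\widehat R^{\,2g-2+n}}\,v\,dv.$$
Finally, substitute $t=\widehat R$ and $v\,dv=X'dt$. \qed

\subsection{Proof of Proposition \ref{avg}}
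Choose an increasing Morse coordinate $y(v)$ with
$W(y(v))=W(y_0)+v^2/2$. Gaussian integration yields
$$R_j=(2j-1)!!\ \co(v^{2j},y'(v)).$$
Therefore, $y(v)-y(-v)=\widehat R$. At the critical point of
$\overline W$, the function $W$ takes equal values at the two ends of an
interval of length $t$. These ends are $y(\pm v)$ with $\widehat R=t$, so
\begin{equation}\label{ends}
W(y+t/2)=W(y-t/2)=W(y_0)+X(t).
\end{equation}
The motion of the critical point does not contribute to the derivative
of the critical value. Hence,
$(t\crit\overline W)'=W(y_0)+X$. The Proposition now follows from
(\ref{zero}). \qed

\section{\bf{Theorems 1 and 2}}
\subsection{Push-forward}
For $k\in\Z$, let
$$\jj_k(a;z)=z^{-k}\,\frac{\Gamma(a/z-k)}{\Gamma(a/z)}=
\begin{cases}\prod_{j=1}^k(a-jz)^{-1}, & k\geq0,\\[3pt]
\prod_{j=k+1}^0(a-jz), & k<0.\end{cases}$$
Since $\F_0=\hodge^*-\com$, we have $\eu_a(\F_0)=a^{g-1}\Lambda(a)$.
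Adding or subtracting the sections one at a time, we find
\begin{equation}\label{roots}
\eu_a(\F_D-\F_0)=\prod_{i=1}^n
\jj_{k_i}\Big(a+\sum_{j<i}k_j\Delta_{ij}\,;\ \psi_i\Big).
\end{equation}

Let $\Phi$ be a finite product of classes (\ref{roots}) and their
inverses, for various $a$ and $D$. For $T\subset\{1,\ldots,n\}$, let
$\Phi_T(z)$ be the corresponding product of the series
$\jj_{k_T}(a;z)^{\pm1}$, where $k_T=\sum_{i\in T}k_i$. We work modulo
the squares $\xi_i^2$, and set
$$Z=\sum_T\xi_T\,(-z)^{-|T|}\,\Phi_T(z),\qquad\xi_T=\prod_{i\in T}\xi_i.$$
The next Lemma is a version with multiplicities of the Wick formula used
in [PP].

\begin{lm}\label{wick}
$\ \pi_*\Phi=\co\big(\xi_1\cdots\xi_n,\ \exp(-\{\log Z\})\big)$.
\end{lm}

\begin{proof}
Using only the relations
$$\Delta_{ij}\psi_i=\Delta_{ij}\psi_j,\qquad
\Delta_{ij}\Delta_{il}=\Delta_{ij}\Delta_{jl},\qquad
\Delta_{ij}^2=-\psi_i\Delta_{ij},$$
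write $\Phi=\sum_P\Delta_P\,\phi_P$. The sum is over set partitions $P$
of the markings, $\Delta_P$ is the class of the corresponding diagonal,
and $\phi_P$ is a formal series in one $\psi$ class for each part of $P$.

Let $Q$ be a set partition, with a variable $z_T$ for each part $T$. Send
$\psi_i$ to $z_T$ and $\Delta_{ij}$ to $-z_T$ for $i,j\in T$, and send
the other $\Delta_{ij}$ to 0. This substitution respects the three
relations. It makes the products (\ref{roots}) telescope, so
\begin{equation}\label{triang}
\sum_{P\text{ refines }Q}\phi_P\prod_{T'\in P}(-z_{T'})^{|T'|-1}
=\prod_{T\in Q}\Phi_T(z_T).
\end{equation}
On the left, each $T'\in P$ is given the variable of the part of $Q$
containing it. The equations (\ref{triang}) determine the series
$\phi_Q$ by induction on refinement.

Define $\phi_T(z)$ by $\log Z=-\frac1z\sum_T\xi_T\phi_T(z)$. After
exponentiating, we see the products $\prod_{T\in P}\phi_T(z_T)$ also
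solve (\ref{triang}). Hence, they equal $\phi_P$. In particular, each
$\phi_T$ is a power series, as the same argument applies to the markings
in $T$ alone. We conclude
$$\pi_*\Phi=\sum_P\prod_{T\in P}\{\phi_T/z\},$$
which is the stated coefficient.
\end{proof}

\subsection{Reduction}
Suppose we have functions $W_0,f_1,\ldots,f_n$ for which Laplace's method
at the minimum $y_0$ of $W_0$ gives, for all $T$,
\begin{equation}\label{mom}
\frac1{\sqrt{2\pi z}}\int e^{-W_0/z}\prod_{i\in T}f_i\ dy\ \sim\
e^{-W_0(y_0)/z}R(z)\,\Phi_T(z).
\end{equation}
Let $W=W_0+\sum\xi_if_i$ for small real $\xi_i$. The expansion
(\ref{lap}) may be differentiated with respect to parameters. Modulo the
$\xi_i^2$, the series attached to $W$ is therefore $e^{c/z}RZ$, where $c$
is the change in the minimum value. The bracket $\{\ \}$ annihilates
$c/z$. By Lemma \ref{wick} and Proposition \ref{avg},
$$\G(K(R)\,\Phi)\doteq\co(\xi_1\cdots\xi_n,\ \crit\overline W).$$

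Take $\eta=\overline W_0'(y)$ as a local coordinate. The derivative of
$\crit\overline W$ with respect to $\xi_1$ is the value of
$\overline f_1$ at the critical point. For $n=1$, we obtain
\begin{equation}\label{red1}
\G(K(R)\,\Phi)\doteq\overline f_1\big|_{\eta=0}\,.
\end{equation}
For $n\geq2$ and $\xi_1=0$, the critical point solves
$\eta=-\sum_{i\geq2}\xi_i\overline f_i'(y)$. Lagrange inversion yields
\begin{equation}\label{red2}
\G(K(R)\,\Phi)\doteq-\frac{d^{n-2}}{d\eta^{n-2}}
\Big(\frac{dy}{d\eta}\prod_{i=1}^n\big(-\overline f_i'(y)\big)\Big)
\Big|_{\eta=0}\,.
\end{equation}

\subsection{Proof of Theorem \ref{one}}
Let $W_0=e^y-y$ and $f_i=e^{-k_iy}$. By Euler's Gamma integral,
$$\frac1{\sqrt{2\pi z}}\int_\R e^{-W_0/z}e^{-ky}\,dy
=e^{-1/z}\,\gamma(1/z)\,\jj_k(1;z)$$
for small $z>0$. So (\ref{mom}) holds, and $K(R)\Phi=c(\F_D)$ by
(\ref{mum}). The averages are
$$\overline W_0=S(t)e^y-y,\qquad
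\overline f_i=S(k_it)\,e^{-k_iy}=\frac{S(k_it)\,S(t)^{k_i}}{(1+\eta)^{k_i}},$$
where $1+\eta=S(t)e^y$. Equation (\ref{red1}) gives the case $n=1$. The
right side of (\ref{red2}) is
$$-S(t)^d\prod_{i=1}^nk_iS(k_it)\cdot
\frac{d^{n-2}}{d\eta^{n-2}}(1+\eta)^{-d-1}\Big|_{\eta=0}\,,$$
which proves the Theorem. \qed

\vspace{+10pt}
To derive Corollary \ref{logs}, write
$S(t)^d\prod k_iS(k_it)=t^{-d-n}\sum_jc_je^{jt}$. As
$c_{-j}=(-1)^{m}c_j$, Theorem \ref{one} states
$$I(g,D)=(-1)^{n-1}\frac{m!}{d!}\,\frac{|B_{2g}|}{2g}
\sum_{j\geq1}c_j\frac{j^{2g+m}}{(2g+m)!}\,.$$
Now use $\log\big(\frac{t/2}{\sin(t/2)}\big)
=\sum_{g\geq1}\frac{|B_{2g}|}{2g\,(2g)!}t^{2g}$.

For Corollary \ref{desc}, let $R=\widetilde\gamma(1/z)$. Since
$\crit\overline W_0=1+\log S(t)$, we have
\begin{equation}\label{Xone}
X=(t\log S(t))'=\frac t2\coth\frac t2-1+\log S(t).
\end{equation}
For $f=\jj_k(1;z)$, equation (\ref{onept}) and Theorem \ref{one} give
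$\widehat{Rf}(X)=tS(t)^kS(kt)$. The Corollary then follows from
Proposition \ref{inv}.

\subsection{Proof of Theorem \ref{two}}
The coefficients on both sides are rational functions of $a$, so we may
assume $0<a<1$. Let
$$W_0=\log(1+e^y)-ay,\qquad f_i=e^{-k_iy}(1+e^y)^{k_i+l_i}.$$
By Euler's Beta integral,
$$\int_\R e^{-W_0/z}e^{-ky}(1+e^y)^{k+l}\,dy
=\frac{\Gamma(a/z-k)\,\Gamma(b/z-l)}{\Gamma(1/z-k-l)}\,.$$
Hence, (\ref{mom}) holds with
\begin{equation}\label{Rtwo}
R=\frac1{\sqrt{ab}}\,
\frac{\widetilde\gamma(a/z)\,\widetilde\gamma(b/z)}{\widetilde\gamma(1/z)},
\qquad K(R)\,\Phi=\Omega_{D,D'}.
\end{equation}
Introduce a coordinate $A$ by $e^y=[A]/[B]$, where $B=1-A$. Then,
$$1+e^{y\pm t/2}=\frac{[1]}{[B]}\,e^{\pm At/2},\qquad
\frac{dy}{dA}=\frac{t\,[1]}{[A][B]}\,.$$
Since $t\overline f'(y)=f(y+t/2)-f(y-t/2)$ for any $f$, we find
$$\eta=A-a,\qquad
-\overline f_i'(y)=\frac{[k_iB-l_iA]}{t}\,
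\frac{[1]^{k_i+l_i}}{[A]^{k_i}[B]^{l_i}}\,.$$
Equations (\ref{red1}) and (\ref{red2}) are now the two formulas of the
Theorem. \qed

\vspace{+10pt}
For later use, we compute $X$ for the series (\ref{Rtwo}) from
(\ref{ends}):
\begin{equation}\label{Xtwo}
X=\log S(t)-a\log S(at)-b\log S(bt).
\end{equation}
By rationality of the coefficients, (\ref{Xtwo}) holds for all complex
$a\neq0,1$.

\section{\bf{Analytic continuation}}
\subsection{Results}
Let $a_1,\ldots,a_r$ be as in Theorem \ref{three}. In this Section,
$$R=\prod_{j=1}^r\widetilde\gamma(a_j/z),\qquad w(x)=\widehat R(x),$$
and $X$ is the inverse of $w$ as in Section 1. A common rescaling of the
weights only rescales $x$ and $t$.

\begin{pr}\label{rigid}
If $X'$ extends to a meromorphic function on $\com$, then either $r=1$,
or $r=3$ and $a_1+a_2+a_3=0$.
\end{pr}

If $X'$ is meromorphic, all branches of $w$ solve one autonomous
differential equation of first order. There are few solutions with a
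given growth at infinity. On the other hand, continuation around the
singularities of $w$ acts by reflections, as in Picard-Lefschetz theory,
and produces many branches. We will compare these two facts.

\subsection{Singularities}
The rays $\pm ia_j\R_{>0}$ will be called {\em singular}. They divide the
$x$-plane into open convex sectors, the {\em chambers}. For a chamber
$U$, let
$$\delta_j=\sgn\re(a_j/x)\quad(x\in U),\qquad
\nu=\nu_U=\frac12\Big(1+\sum_j\delta_j\Big).$$

By Binet's formula, $\widetilde\gamma(s)$ is Borel summable in every
direction off the imaginary axis. The sum is $\gamma(s)$ for directions
in the right half-plane and $1/\gamma(-s)$ for those in the left. Borel
summation respects products (see [MS], Chapter 5, for these facts).
Consequently, $w/\sqrt x$ converges near 0 and extends holomorphically to
each chamber $U$, with at most exponential growth on closed subsectors.
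Along any ray in $U$, for compatible square roots,
$$\int_0^\infty e^{-\zeta x}w(x)\,dx=L_U(\zeta):=
\sqrt{2\pi}\ \zeta^{-3/2}\prod_j\gamma(\delta_ja_j\zeta)^{\delta_j}.$$
For some constants $C\neq0$ and $c$,
\begin{equation}\label{L}
L_U(\zeta)=Ce^{c\zeta}\ \zeta^{-\nu-1-(a_1+\ldots+a_r)\zeta}
\prod_j\Gamma(1+\delta_ja_j\zeta)^{\delta_j}.
\end{equation}

The function $L_U$ is holomorphic on the open sector of all $\zeta$ with
$|\arg(\zeta x)|\leq\pi/2$ for some $x\in U$. It is $O(|\zeta|^{-3/2})$
at infinity on closed subsectors. In the inversion formula
\begin{equation}\label{brom}
w(x)=\frac1{2\pi i}\int e^{\zeta x}L_U(\zeta)\,d\zeta,
\end{equation}
we may therefore integrate over an arc of radius $1/|x|$ and two rays on
which $\re(\zeta x)<0$. Rescale $\zeta$ by $1/x$ and apply dominated
convergence. If $\nu>0$, we obtain
\begin{equation}\label{growth}
w(x)\sim\frac{C\,x^\nu}{\Gamma(\nu+1)}
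\end{equation}
as $x\to\infty$ in closed subsectors of $U$. By Cauchy's estimates,
(\ref{growth}) may be differentiated.

Let $U$ and $U'$ be the chambers on the two sides of a singular ray
$\ell$. For $\pm\im s>0$, Euler's reflection formula gives
$\gamma(s)\gamma(-s)=(1-e^{\pm2\pi is})^{-1}$. Hence,
\begin{equation}\label{stokes}
\frac{L_U}{L_{U'}}=\prod_j(1-e^{-\omega_j\zeta})^{-\delta_j}
=1+\sum_{\omega\in\ell}m(\omega)\,e^{-\omega\zeta}.
\end{equation}
The product is over those $j$ for which one of the points
$\pm2\pi ia_j$, denoted $\omega_j$, lies on $\ell$. The signs $\delta_j$
are those of $U$. The following Lemma is a standard type of statement in
\'Ecalle's theory of resurgence. We include a direct proof.

\begin{lm}\label{sing}
The restrictions $w_U$, $w_{U'}$ extend continuously to $\ell$, and:
\begin{enumerate}
\item[(i)] For $x\in\ell$,
$\ w_U(x)=w_{U'}(x)+\sum_{|\omega|<|x|}m(\omega)\,w_{U'}(x-\omega)$.
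\item[(ii)] For $\omega\in\ell$, the function
$w_U(x)-\frac12m(\omega)\,w(x-\omega)$ extends holomorphically to a
neighborhood of $\omega$.
\end{enumerate}
In {\em (ii)}, the germ of $w$ at $0$ is continued from $\ell$ to the
half-disk on the side of $U$.
\end{lm}

\begin{proof}
Rotate so that $\ell=\R_{>0}$ and $U$ lies above $\ell$. On the
half-plane $\re\zeta\geq1$, the series (\ref{stokes}) converges
absolutely, and it and its inverse are bounded. The estimate
$O(|\zeta|^{-3/2})$ holds for $L_U$ on the lower half of this region and
for $L_{U'}$ on the upper half. So it holds for both on the whole region.

For small $\arg x>0$, take in (\ref{brom}) the contour $\re\zeta=1$ with
its lower half tilted slightly to the left. The integral converges
locally uniformly up to $\arg x=0$. Thus $w_U$ has continuous boundary
values on $\ell$, and these are given by (\ref{brom}) over $\re\zeta=1$.
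The same holds for $w_{U'}$. The integrals over $\re\zeta=1$ vanish for
$x\leq0$. Inserting (\ref{stokes}) proves (i).

We prove (ii), for both sides of $\ell$ together, by induction on the
integer part of $\omega/\min\omega_j$. Let $w^+$ and $w^-$ be the germ of
$w$ at 0 continued to the upper and lower half-disks. They agree on the
positive axis and are opposite on the negative axis. For real $x$ near
$\omega$, the term of (i) indexed by $\omega$ is therefore
$$\tfrac12m(\omega)\big(w^+(x-\omega)+w^-(x-\omega)\big).$$
By induction, each earlier term of the sum is a multiple of
$w^-(x-\omega)$ plus a holomorphic function. Hence,
$w_U(x)-\frac12m(\omega)w^+(x-\omega)$ has the same boundary values as a
function holomorphic below $\ell$. Morera's theorem completes the proof.
\end{proof}

By (i), $w$ is holomorphic across $\ell$ between 0 and the nearest
$\omega_j$. By (ii), a small loop around $\omega$ changes $w_U(x)$ to
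$w_U(x)-m(\omega)w(x-\omega)$.

\subsection{Solutions}
Assume for the rest of Section 3 that $X'$ is meromorphic. Call a
nonconstant holomorphic function $u(x)$ a {\em solution} if
$$X'(u)\,u'=1.$$
The function $w$ is a solution. Solutions are preserved by translation
of $x$, by analytic continuation, and, since $X'$ is odd, by change of
sign.

\begin{lm}\label{trans}
Let $U$ be a chamber with $\nu>0$. Let
$u=\sum n_\omega\,w_U(x-\omega)$ be a finite sum with $n_\omega\in\Z$ and
$\omega\in\com$, defined on $\bigcap(U+\omega)$. Let $N=\sum n_\omega$.
\begin{enumerate}
\item[(i)] If $u$ is a solution, then $|N|\leq1$. If moreover $N=1$, then
$u=w_U(x-\sum n_\omega\omega)$.
\item[(ii)] If $u=0$, then
$\big(\sum n_\omega e^{-\omega\zeta}\big)L_U(\zeta)$ is an entire
function.
\end{enumerate}
\end{lm}

\begin{proof}
For (i), we may assume $N>0$. By (\ref{growth}), the derivative of
$w_U^{1/\nu}$ has a nonzero limit. So $w_U$ is invertible far out in a
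narrow subsector of $U$. As $u\sim Nw_U$, we can write $u(x)=w_U(Y(x))$
far out in a narrower subsector, with $Y(x)/x\to N^{1/\nu}$. Both $u$ and
$w_U$ are solutions, so $Y'=1$. Hence, $N=1$ and $Y=x-\omega'$ for a
constant $\omega'$. Then,
$$0=u(x)-w_U(x-\omega')=\Big(\omega'-\sum n_\omega\omega\Big)w_U'(x)
+O(x^{\nu-2})$$
determines $\omega'$.

For (ii), integrate $e^{-\zeta x}u$ along a half-line starting at a point
$x_0$ far inside $U$, and use
$$\int_{x_0}^\infty e^{-\zeta x}w_U(x-\omega)\,dx=
e^{-\omega\zeta}\Big(L_U(\zeta)-\int_0^{x_0-\omega}e^{-\zeta x}w_U(x)\,dx\Big).$$
The last integral is entire in $\zeta$.
\end{proof}

\subsection{Weights on a line}\label{line}
Fix a real line through 0 which contains a weight. After rescaling, we
may assume the line is $\R$ and at least half of the real weights are
positive.

Consider the two chambers in the right half-plane adjacent to the rays
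$\pm i\R_{>0}$; they coincide if all weights are real. A real weight has
$\delta_j=\sgn a_j$ in both. A non-real weight has opposite signs in the
two. The sum of the two exponents $\nu$ is thus at least 1. Let $U$ be
one of these chambers with $\nu>0$.

\begin{lm}\label{real}
The real weights are either a single $a>0$, or a triple $a,b,-a-b$ with
$a,b>0$. In the second case,
$(1-e^{-2\pi ia\zeta})(1-e^{-2\pi ib\zeta})L_U$ is entire.
\end{lm}

\begin{proof}
Let $h$ be the minimum of $2\pi|\im a_j|$ over the non-real weights, or
$\infty$ if there are none. By Lemma \ref{sing}, $w$ is holomorphic on
the strip
$$\Sigma=\{0<\re x<h\}.$$
One end of $\Sigma$ lies in $U$. Lemma \ref{trans} therefore applies to
integral combinations of the functions
$\alpha_\tau=w(x-2\pi i\tau)$, $\tau\in\R$, on $\Sigma$.

Define an even function $\tau\mapsto m_\tau$ on $\R$ by $m_0=2$ and
\begin{equation}\label{mdef}
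1+\sum_{\tau>0}m_\tau q^\tau=\prod_{a_j\in\R}(1-q^{|a_j|})^{-\sgn a_j}.
\end{equation}
The support of $m$ is closed and discrete. No factors cancel in
(\ref{mdef}), so the real weights can be recovered successively from the
lowest terms of the series. In particular, the support has a least
positive element $a$.

Set $(\alpha_\sigma,\alpha_\tau)=m_{\sigma-\tau}$ and extend bilinearly.
By Lemma \ref{sing}(ii), for any combination $u$ of the $\alpha_\sigma$,
the function $u-\frac12(u,\alpha_\tau)\alpha_\tau$ is holomorphic at
$2\pi i\tau$. So the number $(u,\alpha_\tau)$ depends only upon the
function $u$, and continuation around $2\pi i\tau$ is the reflection
$$s_\tau u=u-(u,\alpha_\tau)\,\alpha_\tau.$$
These reflections preserve solutions.

First, apply Lemma \ref{trans}(i) to the solution
$-s_\tau\alpha_0=m_\tau\alpha_\tau-\alpha_0$. We find
$m_\tau\in\{0,1,2\}$. If $m_\tau=2$, we also find
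\begin{equation}\label{rel2}
\alpha_0-2\alpha_\tau+\alpha_{2\tau}=0.
\end{equation}
Pairing (\ref{rel2}) with all $\alpha_\sigma$ shows the second difference
of $m$ with step $\tau$ vanishes. As $m$ is bounded, $m$ then has period
$\tau$.

Let $\mathbf 1_T$ denote the characteristic function of a set $T$. If
$m_a=2$, then $m=2\cdot\mathbf 1_{a\Z}$ and (\ref{mdef}) equals
$(1-q^{2a})/(1-q^a)^2$. The real weights are $a,a,-2a$, and the last
claim follows from (\ref{rel2}) and Lemma \ref{trans}(ii).

Assume now $m_a=1$. Let
$$\beta=\alpha_0-\alpha_a,\qquad
\mu_\tau=(\beta,\alpha_\tau)=m_\tau-m_{\tau-a}.$$
Then $s_as_0s_a\,\alpha_\tau=\alpha_\tau-\mu_\tau\beta$ is a solution
with $N=1$. By Lemma \ref{trans}(i),
\begin{equation}\label{rel1}
\alpha_\tau-\mu_\tau\beta=\alpha_{\tau+\mu_\tau a}.
\end{equation}
Let $\Pi$ be the group of all real $\tau$ with
$\beta(x-2\pi i\tau)=\beta(x)$. If $\mu_\tau=1$, then $\tau\in\Pi$ by
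(\ref{rel1}). Conversely, $\tau\in\Pi$ implies $\mu_\tau=\mu_0=1$. The
value $\mu_\tau=2$ is impossible, since $m_\tau=2$ implies
$m_{\tau-a}=m_{-a}=1$. Finally, $\mu_{a-\tau}=-\mu_\tau$. Together, these
statements give
$$\mu=\mathbf 1_\Pi-\mathbf 1_{a+\Pi}.$$
In other words, $m-\mathbf 1_\Pi$ has period $a$. The group $\Pi$ lies in
the support of $m$, which meets $[0,a)$ only in 0. Hence,
$$m=\mathbf 1_{a\Z}+\mathbf 1_\Pi,$$
and $\Pi$ is either 0 or $b\Z$ with $b>0$. The series (\ref{mdef}) is
accordingly
$$\frac1{1-q^a}\qquad\text{or}\qquad
\frac1{1-q^a}+\frac1{1-q^b}-1=\frac{1-q^{a+b}}{(1-q^a)(1-q^b)}\,.$$
In the second case, $\alpha_0-\alpha_a-\alpha_b+\alpha_{a+b}=0$, and
Lemma \ref{trans}(ii) applies.
\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
Let $r\geq2$. By Lemma \ref{real}, each real line through 0 carries no
weight, a single weight, or a triple with sum zero. We record two
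consequences of (\ref{L}), for a chamber $U$ with $\nu>0$.

\begin{enumerate}
\item[(a)] If $(1-e^{-\omega\zeta})(1-e^{-\omega'\zeta})L_U$ is entire
for some $\omega,\omega'\neq0$, then
$$\sum a_j=0\qquad\text{and}\qquad\sum\delta_j=1.$$
Indeed, $L_U$ is then meromorphic at 0 with a pole of order at most 2,
which forces $\sum a_j=0$ and $\nu=1$.
\item[(b)] If $\delta_j=1$, then the product of Gamma functions in
(\ref{L}) has a nonzero pole on the line $\R a_j^{-1}$. Weights on other
lines cannot cancel such a pole, so the claim is clear for a single
weight. For a triple, note that for $a,b>0$ the quotient
$\Gamma(1+as)\Gamma(1+bs)/\Gamma(1+(a+b)s)$ has a pole at $-1/a$ and a
zero at $-1/(a+b)$.
\end{enumerate}

Suppose first some line carries a triple. Normalize as in Section
\ref{line}. By Lemma \ref{real}, statement (a) applies and all poles of
$L_U$ are real. By (b), $\delta_j=-1$ for every non-real weight. The
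three real weights already contribute 1 to $\sum\delta_j$. So there are
no other weights.

Suppose next no line carries more than one weight. Normalize as in
Section \ref{line}, with real weight $a>0$. Let $\omega_0=\pm2\pi ia$ be
the point on the boundary of $U$. Choose $\omega=\pm2\pi ia_j$ with
$\re\omega=h$. Since $m(\omega)=\pm1$, continuation of $w$ around
$\omega$ produces a solution
$$u=w(x)\pm w(x-\omega)$$
on $\Sigma$. The second term is a branch of $w$ on the strip $-\Sigma$.

Follow $u$ toward the end of $\Sigma$ which lies in $U$, and then across
the line $\re x=h$. The argument $x-\omega$ passes into $U$ from the
adjacent chamber $U'$, and $L_{U'}/L_U=1-e^{-\omega_0\zeta}$. By Lemma
\ref{sing}(i) with $U$ and $U'$ interchanged, $u$ continues to
$$w_U(x)-\sigma\big(w_U(x-\omega)-w_U(x-\omega-\omega_0)\big),
\qquad\sigma=\pm1.$$
By Lemma \ref{trans}(i), this solution equals $w_U(x-\sigma\omega_0)$. By
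Lemma \ref{trans}(ii),
$$(1-e^{-\omega_0\zeta})(1-e^{-\omega'\zeta})\,L_U$$
is entire, where $\omega'=\omega$ if $\sigma=1$ and
$\omega'=\omega+\omega_0$ if $\sigma=-1$. The poles of $L_U$ thus lie on
two lines, and at most two of the $\delta_j$ are positive by (b). As
$r\geq2$, statement (a) yields $r=3$ and $a_1+a_2+a_3=0$. \qed

\section{\bf{Theorem 3}}
\subsection{Reduction}
Let $f=1/(1-kz)$ and $F=\widehat{Rf}(X)$. By (\ref{mum}) and
(\ref{onept}), the series of Theorem \ref{three} equals $F/t-1$. The
identity $Rf=R+kzRf$ gives
\begin{equation}\label{ode}
F'=1+kX'F,\qquad\text{so}\qquad F=e^{kX}\int_0^te^{-kX}dt.
\end{equation}
If $F$ is meromorphic, then so is $X'=(F'-1)/(kF)$. Condition (i) then
holds by Proposition \ref{rigid}.

We assume (i) from now on, and must show $F$ is meromorphic exactly when
(ii) holds. Replacing $(a_j,k)$ by $(ca_j,k/c)$, or multiplying $R$ by a
constant, only rescales $t$. We may therefore take the weights to be
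either $1$, or $a,b,-1$ with $a+b=1$. The series $X$ is given by
(\ref{Xone}) or (\ref{Xtwo}) respectively.

\subsection{Sufficiency}
For $r=1$ and a positive integer $k$, the series $1/(1-kz)$ is a linear
combination of $\jj_1(1;z),\ldots,\jj_k(1;z)$. So $F$ is entire by
Theorem \ref{one}.

For $r=3$, order the weights so that $ka=m$ is a positive integer. Fix
$m$ and let $a$ vary. Then $1/(1-mz/a)$ is a linear combination of
$$\prod_{i=1}^j\frac{1-iz}{a-iz}\,,\qquad0\leq j\leq m,$$
with coefficients rational in $a$. By Theorem \ref{two}, $F$ is the same
combination of the meromorphic functions
$$F_j=\int_{-t/2}^{t/2}\Big(1+\frac{[b]}{[a]}\,e^{-s}\Big)^jds.$$
The rational coefficients may have a pole at the given value of $a$. The
Taylor coefficients of $F$ are regular there, however. Taking the
constant term of the Laurent expansion in $a$, we see $F$ is a finite
linear combination of the $F_j$ and their derivatives with respect to
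$a$. Hence, $F$ is meromorphic.

\subsection{Necessity}
Assume $F$ is meromorphic. For $r=3$, order the weights so that
$|a|,|b|\leq1$. Then $0<\re a<1$, and $S(at)S(bt)$ has no zero on the
segment $[0,2\pi i]$. For $\re k<0$, let
$$M(k)=\int_0^{2\pi i}e^{-kX}dt.$$
If the weights are real, $X$ decreases from 0 to $-\infty$ along this
segment. So $M(k)$ is a constant multiple of $kL_U(k)$, where $U$ is the
left half-plane. The constant is fixed by $M(0)=2\pi i$:
\begin{equation}\label{M}
M(k)=2\pi i\,\frac{(-k)^{-k}e^k}{\Gamma(1-k)}\qquad\text{or}\qquad
M(k)=2\pi i\,\frac{(a^ab^b)^{-k}\ \Gamma(1-k)}{\Gamma(1-ak)\,\Gamma(1-bk)}
\end{equation}
for $r=1$ or $r=3$ respectively. The second formula is familiar from the
theory of stable laws, see [K]. It extends to $0<\re a<1$ by analyticity.

Let $r=1$. Near $2\pi i$, the function $X$ is the sum of a logarithm and
a function with a simple pole. For any $k\neq0$, we can turn the end of
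the path of integration so that $e^{-kX}$ decays exponentially in
$1/|t-2\pi i|$. This continues $M$ analytically in $k$. By (\ref{ode}),
the integrand is the derivative of $e^{-kX}F$, which vanishes at both
ends. Hence $M(k)=0$, and $k$ is a positive integer by (\ref{M}).

Let $r=3$. Near $2\pi i$, the function $e^{-kX}$ is $(2\pi i-t)^{-k}$
times a holomorphic unit. Termwise integration continues $M$
meromorphically in $k$. There are three cases.
\begin{enumerate}
\item[(1)] If $k$ is a negative integer, (ii) holds for the weight $-1$.
\item[(2)] If $k\notin\Z$, then $F-M(k)e^{kX}$ is holomorphic at
$2\pi i$ by (\ref{ode}). Since $e^{kX}$ is branched there, $M(k)=0$.
\item[(3)] If $k$ is a positive integer, then $e^{-kX}=(e^{-kX}F)'$ has
no residue at $2\pi i$. Hence, $M$ has no pole at $k$.
\end{enumerate}
In cases (2) and (3), formula (\ref{M}) shows $ak$ or $bk$ is a positive
integer. The proof of Theorem \ref{three} is complete. \qed

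\end{document}
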